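\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\var}{\mathsf{var}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\newtheorem*{Summary}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Problem}{Problem}[section]

\def\F{\mathbb{F}}
\def\Kc{\mathcal{K}}
\def\U{\mathbf{U}}
\def\GL{\mathrm{GL}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\eps{\varepsilon}

\title[Identities of finite groups with operators]{Identities of Finite Groups\\ with Transposition and Other Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Oates--Powell theorem to groups with involution. In particular, every group of matrices over a finite field that is closed under transposition has a finite basis for its identities in multiplication and transposition. More generally, we show that the Oates--Powell theorem holds for groups with a finite monoid of operators if and only if this monoid is a group of prime power order.
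\end{abstract}

\maketitle

\section*{Background and motivation}

Three classical results describe the finite basis problem for $n\times n$-matrices over a finite field, $n\ge2$. The ring of all matrices has a finite identity basis by the theorem of Kruse and L'vov \cite{Kruse,Lvov}. So does the group of invertible matrices, because every finite group does, by the theorem of Oates and Powell \cite{OP}. The semigroup of all matrices does not, by results of Volkov and Sapir \cite{Volkov,Sapir}. See \cite{Drensky} for a recent survey of the subject.

What remains of this picture when transposition is allowed in the identities? Auinger, Dolinka and Volkov \cite{ADV} settled the semigroup case: there is still no finite basis, for either the usual or the symplectic transpose. Their arguments, and the later ones in \cite{ADPV}, depend on non-invertible elements. They leave untouched the case of matrix groups, and with it the question of whether the Oates--Powell theorem is valid for groups with an involution.

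There are reasons for doubt. An involution can destroy the finite basis property of a semigroup with only five elements \cite{GZL}. The Oates--Powell theorem is itself sensitive to additional structure: Bryant \cite{Bryant} constructed a finite group that has no finite basis once a single element is named by a constant. The positive results on groups with constants that we know of restrict the underlying group. Anashin \cite{Anashin} treated nilpotent and metabelian groups, and Quick \cite{Quick} treated extensions of nilpotent groups by abelian groups of finite exponent.

Here the underlying finite group is arbitrary. We answer the above question in the affirmative and determine exactly which operators and constants the Oates--Powell theorem tolerates. The number~$1$ counts as a prime power.

\begin{Summary}\leavevmode
\begin{itemize}
\item Every finite group with an involution is finitely based. In particular, this holds for the invertible matrices of any size over any finite field under multiplication and the usual or symplectic transposition.
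\item Let $\Ga$ be a finite monoid. All finite groups on which $\Ga$ acts by endomorphisms are finitely based, as groups with operators, if and only if $\Ga$ is a group of prime power order.
\item Let $\Ga$ be a finite group. All finite groups containing $\Ga$ are finitely based, with the elements of $\Ga$ as constants, if and only if $\Ga$ has prime power order.
\end{itemize}
\end{Summary}

As in the proofs of the Oates--Powell theorem \cite{OP,KN,Neumann}, the positive part amounts to bounding the number of generators of a critical group. Those proofs split the group, modulo its Frattini subgroup, over its Fitting subgroup. With an involution, an invariant complement need not exist when the Fitting subgroup is a $2$-group. Our way around this is to convert a law that witnesses criticality into a sum of functions defined on quotients of bounded order. Such sums can be analyzed by means of a theorem of Kov\'acs on the semigroup of singular matrices.

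Section~\ref{prelim} contains the definitions and the known facts that we use. Section~\ref{tools} develops two tools, one for each direction of the equivalences. The theorem is deduced in Section~\ref{appl}, where we also record the much easier case of rings with involution.

\section{Preliminaries}\label{prelim}

\subsection{Vocabulary of groups with operators}

We use the standard language of equational logic \cite{BS}; $\var G$ is the variety generated by $G$. Two structures with the same carrier and finitely many operations are \emph{term equivalent} if the operations of each can be expressed by terms of the other. If one of them is finitely based, then so is the other. In particular, it does not matter whether a finite group is regarded as a group or as a semigroup.

Let $\Ga$ be a finite monoid. A \emph{$\Ga$-group} is a group on which $\Ga$ acts on the left by endomorphisms, the maps $x\mapsto\ga(x)$ being counted among the basic operations. A \emph{$\Ga$-word} is a group word in symbols $\ga(x_i)$. It is a \emph{law} of a $\Ga$-group if all its values there equal~$1$. For $\Ga$-groups, generation, homomorphisms and quotients always refer to the full set of operations. A \emph{section} is a quotient of a $\Ga$-subgroup. We write $[x,y]=xyx^{-1}y^{-1}$.

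A finite $\Ga$-group is \emph{critical} if some law of all its proper sections fails in it. A critical $\Ga$-group is not a subdirect product of proper quotients, so it has a unique minimal normal $\Ga$-subgroup, its \emph{monolith}.

Call a variety \emph{$d$-testable} if every identity that fails in one of its members fails in a $d$-generated substructure of that member.

\begin{Lemma}\label{testable}
A finitely based, locally finite, $d$-testable variety with finitely many operations has only finitely many subvarieties, and all of them are finitely based.
\end{Lemma}

\begin{proof}
Each subvariety is generated by its $d$-generated members, and there are finitely many $d$-generated members up to isomorphism. This proves the first claim. Given a subvariety $\mathbf V$, choose, for every subvariety $\mathbf W\not\subseteq\mathbf V$, an identity of $\mathbf V$ that fails in $\mathbf W$. Together with a basis of the whole variety, these identities define $\mathbf V$.
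\end{proof}

For finite groups $G$ and $\Ga$, let $\U(G,\Ga)$ be the variety of all $\Ga$-groups whose underlying groups belong to $\var G$. (Its counterpart for one constant appears in \cite{AM}.) For any group $X$, the group $X^\Ga$ of all maps $\Ga\to X$ is a $\Ga$-group under $(\ga f)(\delta)=f(\delta\ga)$.

\begin{Lemma}\label{ambient}
The variety $\U(G,\Ga)$ is finitely based and is generated by $G^\Ga$. In particular, it is locally finite.
\end{Lemma}

\begin{proof}
The first claim follows from the Oates--Powell theorem. The construction $X\mapsto X^\Ga$ preserves products, embeddings and surjections, so $X^\Ga\in\var G^\Ga$ whenever $X\in\var G$. Finally, a $\Ga$-group $X$ embeds in $X^\Ga$ by $x\mapsto(\delta\mapsto\delta(x))$.
\end{proof}

\subsection{Facts about finite groups}

For a finite group $X$, we denote by $\Phi(X)$, $F(X)$ and $O_p(X)$ its Frattini subgroup, its Fitting subgroup and its largest normal $p$-subgroup. We need the following standard facts.
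\begin{itemize}
\item If $G$ is a finite group, then the chief factors of finite groups in $\var G$ have order at most $|G|$, and the finite nilpotent groups in $\var G$ have bounded nilpotency class \cite[Chapter~5]{Neumann}.
\item We have $\Phi(X)\le F(X)$ and $F(X/\Phi(X))=F(X)/\Phi(X)$. A nilpotent normal subgroup that meets $\Phi(X)$ trivially is abelian of squarefree exponent and has a complement in $X$ (Gasch\"utz; see \cite[III.3 and III.4]{Huppert}).
\end{itemize}
The next lemma is the only place where the order of $\Ga$ enters the positive part of the proof.

\begin{Lemma}\label{invariant}
Let $\ell$ be a prime, $\Ga$ a finite $\ell$-group and $X$ a finite $\Ga$-group.
\begin{enumerate}
\item[(a)] Let $N$ be a normal $\Ga$-subgroup of $X$ that is a $q$-group for a prime $q\ne\ell$ and meets $\Phi(X)$ trivially. Then $N$ has a $\Ga$-invariant complement, and $N$ is a semisimple $\F_q[X\rtimes\Ga]$-module.
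\item[(b)] If $N$ is a non-abelian minimal normal $\Ga$-subgroup of $X$, then $X=BN$ for some proper $\Ga$-subgroup $B$ containing $C_X(N)$.
\item[(c)] Suppose that $\Phi(X)=1$. Let $S$ be the product of $F(X)$ and all non-abelian minimal normal $\Ga$-subgroups. Then $|X|\le|S|\cdot|\Aut S|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Complements exist and correspond bijectively to the derivations $X/N\to N$. Their number is thus a power of $q$, so $\Ga$ fixes one of them. The same applies to any normal $\Ga$-subgroup $N_1\le N$. If $B_1$ is an invariant complement of $N_1$, then $N=N_1\times(N\cap B_1)$ is a decomposition into submodules.

(b) Choose a prime $r$ dividing $|N|$, with $r=\ell$ if possible. The number of Sylow $r$-subgroups of $N$ is prime to $\ell$, so one of them, say $P$, is $\Ga$-invariant. Put $B=N_X(P)$. The Frattini argument gives $X=BN$, and $B\ne X$ because $1<P<N$.

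(c) The group $F=F(X)$ is abelian, has a complement $B$, and is the centre of $S$. Hence $C_X(S)=F\times C_B(S)$. The subgroup $C_B(S)$ is normal in $X=FB$ and meets $S$ trivially. Since $S$ contains every minimal normal subgroup of $X$, we get $C_B(S)=1$. Thus $X/F$ embeds in $\Aut S$.
\end{proof}

\subsection{A property of singular matrices}

\begin{Prop}[Kov\'acs \cite{Kovacs}; see also {\cite[Theorem~2.1]{Kuhn}}]\label{kovacs}
Let $\Kc$ be a finite field whose characteristic differs from the prime $p$. In the semigroup algebra $\F_p[\mathrm M_r(\Kc)]$ of the multiplicative semigroup of $r\times r$-matrices, the ideal spanned by the singular matrices has an identity element.
\end{Prop}

We use it in the following form.

\begin{Lemma}\label{module}
Let $p\ne q$ be primes and let $N$ be a finite semisimple module over an $\F_q$-algebra. Suppose that $h:N^n\to\F_p$ vanishes on all tuples that do not generate $N$. If $h=\sum_jh_j$, where each $h_j$ factors through $(N/N_j)^n$ for a non-zero submodule $N_j$, then $h=0$.
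\end{Lemma}

\begin{proof}
The ring $\End N$ is a direct product of rings $\mathrm M_{r_i}(\Kc_i)$ over finite fields of characteristic $q$. The semigroup algebra $\F_p[\End N]$ is therefore the tensor product of the algebras $\F_p[\mathrm M_{r_i}(\Kc_i)]$. Let $e_i$ be the elements given by Proposition~\ref{kovacs}, and put
\[
e=\bigotimes_i(1-e_i)=\sum_{\theta\in\End N}a_\theta[\theta].
\]
The identity map has coefficient $1$, all other invertible maps have coefficient $0$, and $[s]e=0$ for each non-invertible $s\in\End N$.

Let $s$ be a projection with kernel $N_j$. Then $h_j(y)=h_j(sy)$ for all $y\in N^n$, whence
$\sum_\theta a_\theta h_j(\theta y)=\sum_\theta a_\theta h_j(s\theta y)=0$.
Summing over $j$ gives $\sum_\theta a_\theta h(\theta y)=0$. If $\theta$ is not invertible, then $\theta y$ does not generate $N$. So the last sum equals $h(y)$.
\end{proof}

\section{Tools}\label{tools}

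\subsection{Critical groups with an operator group of prime power order}

\begin{Thm}\label{bound}
Let $G$ be a finite group, $\ell$ a prime and $\Ga$ a finite $\ell$-group. Then $\U(G,\Ga)$ is $d$-testable for some $d$.
\end{Thm}

Throughout this subsection we fix $G$, $\ell$, $\Ga$ and write $\U=\U(G,\Ga)$. The word \emph{bounded} means bounded in terms of $G$ and $\Ga$. Let $c$ bound the class of the finite nilpotent groups in $\var G$, and put $D=|G|^{|\Ga|}$. A minimal normal $\Ga$-subgroup of a finite member of $\U$ is a product of at most $|\Ga|$ minimal normal subgroups, so its order is at most $D$.

Let $Q$ be a normal $\Ga$-subgroup of a finite $\Ga$-group $L$. A function $Q^n\to\F_p$ will be called \emph{local} if it is a sum of functions each of which factors through $(Q/N)^n$ for some normal $\Ga$-subgroup $N$ of $L$ with $N\le Q$ and $|Q:N|\le D$. The number of summands is not restricted. A \emph{$p$-witness} for $L$ is a non-zero local function $L^n\to\F_p$, for some $n$, that vanishes on all tuples that do not generate $L$.

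\begin{Lemma}\label{witness}
Let $K\in\U$ be critical, and suppose that its monolith $Z$ is an elementary abelian $p$-group. Then $K$ is a quotient of a finite member of $\U$ that has a $p$-witness.
\end{Lemma}

\begin{proof}
Choose a tuple $a\in K^n$ at which some law of all proper sections of $K$ fails. This tuple generates $K$. Let $F$ be the free $\Ga$-group of rank $n$ in $\U$; it is finite. Let $\pi:F\to K$ be evaluation at $a$.

List the sections $C_1,\dots,C_r$ of $G^\Ga$ so that their orders do not decrease. For $0\le i\le r$, let $W_i$ consist of those elements of $F$ that are laws of $C_1,\dots,C_i$ and of all proper sections of $K$. Each $W_i$ is a normal $\Ga$-subgroup closed under substitutions. We have $\pi(W_0)\ne1$, while $W_r=1$ by Lemma~\ref{ambient}. Choose $i$ such that $\pi(W_{i-1})\ne1=\pi(W_i)$, and put $W=W_{i-1}$, $C=C_i$. The elements of $W$ are laws of $K/Z$, so all their values in $K$ lie in $Z$, and $\pi(W)=Z$.

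The elements of $W$ are also laws of all proper sections of $C$. As $W\ne W_i$, it follows that $C$ is critical; let $M$ be its monolith. For $b\in C^n$, let $\pi_b:F\to C$ be evaluation at $b$. If $b$ does not generate $C$, then $\pi_b(W)=1$. Otherwise $\pi_b(W)$ is a normal $\Ga$-subgroup of $C$ contained in $M$, so it is $1$ or $M$. The maps $\pi_b$ therefore represent $W/W_i$ as a subdirect product of copies of $M$. Now $M$ is a direct power of a simple group, and all composition factors of $W/W_i$ are isomorphic to that simple group. Since $W/W_i$ maps onto $Z$, we conclude that $M$ is an elementary abelian $p$-group.

Choose $w\in W$ and a linear form $\lambda:Z\to\F_p$ with $\lambda(w(a))\ne0$. The form $\lambda\pi$ on the subspace $W/W_i$ of $M^{C^n}$ extends to the whole space. Thus there are linear forms $\lambda_b:M\to\F_p$ with $\lambda\pi(v)=\sum_b\lambda_b\pi_b(v)$ for all $v\in W$. For $x\in F^n$ we may take $v=w(x)$, which gives
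\begin{equation}\label{expansion}
\lambda\bigl(w(\pi x)\bigr)=\sum_{b\in C^n}\lambda_b\bigl(w(\pi_bx)\bigr).
\end{equation}
Let $L$ be a minimal $\Ga$-subgroup of $F$ with $\pi(L)=K$, and let $f$ be the function \eqref{expansion} restricted to $L^n$. The right hand side shows that $f$ is local, since $|C|\le D$. The left hand side is non-zero at any preimage of $a$. If $x\in L^n$ does not generate $L$, then $\pi x$ does not generate $K$, and so $f(x)=0$.
\end{proof}

The next two lemmas show how a witness restricts the structure of a group.

\begin{Lemma}\label{nonabelian}
If $L$ has a $p$-witness, then each quotient $X$ of $L$ has at most $2^D$ non-abelian minimal normal $\Ga$-subgroups.
\end{Lemma}

\begin{proof}
Suppose that $X_1,\dots,X_k$ are distinct such subgroups, with $k>2^D$. They centralize one another, so the centralizers $C_L(X_i)$ are distinct. Choose $T_i$ minimal among the normal $\Ga$-subgroups of $L$ whose image in $X$ is $X_i$. If a normal $\Ga$-subgroup $N$ of $L$ does not centralize $X_i$, then $[N,T_i]$ also has image $X_i$, whence $T_i=[N,T_i]\le N$. If $|L:N|\le D$, then at most $2^D$ subgroups contain $N$. Consequently, every normal $\Ga$-subgroup of index at most $D$ contains some $T_i$.

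Let $f$ be a witness and let $f(x)\ne0$. By Lemma~\ref{invariant}(b) there are proper $\Ga$-subgroups $B_i\ge C_X(X_i)$ with $X=B_iX_i$. Choose $t_i\in T_i^n$ so that the image of $xt_i$ lies in $B_i^n$. For $J\subseteq\{1,\dots,k\}$ put $x_J=x\prod_{i\in J}t_i$, the factors being taken in increasing order. Then
\begin{equation}\label{alternating}
\sum_J(-1)^{|J|}f(x_J)=0.
\end{equation}
Indeed, each summand of the local function $f$ factors through $(L/T_i)^n$ for some $i$, and its contributions for $J$ and $J\cup\{i\}$, where $i\notin J$, cancel. On the other hand, if $i\in J$, then the image of $x_J$ lies in $B_i^n$, and so $f(x_J)=0$. Thus \eqref{alternating} reduces to $f(x)=0$, a contradiction.
\end{proof}

\begin{Lemma}\label{coprime}
Suppose that $L$ has an $\ell$-witness. Put $X=L/O_\ell(L)$ and $Q=O_q(X)$, where $q\ne\ell$ is a prime. Then $|Q:Q\cap\Phi(X)|\le D^2$.
\end{Lemma}

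\begin{proof}
Let $f$ be the witness, choose $\tilde x$ with $f(\tilde x)\ne0$, and let $x\in X^n$ be the image of $\tilde x$. Call a function $g:Q^n\to\F_\ell$ \emph{admissible} if it is local (with respect to $X$) and $g(y)=0$ whenever $xy$ does not generate $X$.

\smallskip
1. \emph{A non-zero admissible function exists.} Let $\tilde Q$ be the preimage of $Q$ in $L$, and let $S$ be a Sylow $q$-subgroup of $\tilde Q$. Then $S$ maps isomorphically onto $Q$. Put $g(y)=f(\tilde x\tilde y)$, where $\tilde y\in S^n$ is the preimage of $y$. Only locality needs checking. Let $N$ be a normal $\Ga$-subgroup of index at most $D$ in $L$. Since $S\cap N$ is a Sylow $q$-subgroup of $\tilde Q\cap N$, these two groups have the same image $\bar N$ in $Q$. Hence $\bar N$ is a normal $\Ga$-subgroup of $X$, and $|Q:\bar N|\le D$. A summand of $f$ that factors through $(L/N)^n$ gives a summand of $g$ that factors through $(Q/\bar N)^n$.

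\smallskip
2. \emph{Removal of the Frattini part.} Put $\Phi_0=Q\cap\Phi(X)$. The group $\Phi_0^n$ acts by right translation on the functions $Q^n\to\F_\ell$. The admissible functions form a submodule, because changing a tuple modulo $\Phi(X)$ does not affect whether it generates $X$. Choose a simple submodule $V$ of admissible functions. It lies in the sum of the modules of all functions on $(Q/N)^n$, where $N$ runs over the subgroups allowed in the definition of locality. So $V$ is isomorphic to a composition factor of one of these modules. Fix the corresponding $N$ and put $R=N\cap\Phi(X)$. Then $R^n$ acts trivially on $V$.

Take a non-zero $g\in V$ and write $g=\sum_jg_j$, where $g_j$ factors through $(Q/N_j)^n$ as in the definition of locality. As $|R|$ is a power of $q$, we can average this equality over $R^n$. This leaves $g$ unchanged and allows us to replace $N_j$ by $N_jR$. So we may assume that $R\le N_j$ for all $j$. Denote images in $X'=X/R$ by primes, and regard $g$ and the $g_j$ as functions on $(Q')^n$. Since $\Phi(X')=\Phi(X)/R$, we have $N'\cap\Phi(X')=1$.

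\smallskip
3. \emph{The order of $N'$.} By Lemma~\ref{invariant}(a), $N'$ is a semisimple module and has a $\Ga$-invariant complement $B$ in $X'$. Choose $y_0\in(Q')^n$ with $g(y_0)\ne0$, and write $x'y_0=bv$ with $b\in B^n$, $v\in(N')^n$. Define
\[
h(y)=g(y_0v^{-1}y)\qquad(y\in(N')^n).
\]
Then $h(v)\ne0$. If the entries of $y$ lie in a proper submodule $N_0$ of $N'$, then those of $x'y_0v^{-1}y=by$ lie in the proper $\Ga$-subgroup $BN_0$, so $h(y)=0$. Moreover, $h$ is a sum of functions that factor through the sets $(N'/(N'\cap N_j'))^n$. By Lemma~\ref{module}, $N'\cap N_j'=1$ for some $j$. Hence $|N'|\le D$, and $|Q:\Phi_0|\le|Q:N|\cdot|N'|\le D^2$.
\end{proof}

The last lemma is the commutator argument of Higman that underlies the classical proofs; compare \cite[Chapters~3 and~5]{Neumann}. We verify that operators do not disturb it.

\begin{Lemma}\label{higman}
Let $K\in\U$ be critical. Suppose that $K$ is generated by a $\Ga$-subgroup $B$ and a subset $Y$ of $F(K)$. Then $K$ is generated by $B$ and at most $c$ elements of $Y$.
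\end{Lemma}

\begin{proof}
Assume that $Y=\{y_1,\dots,y_r\}$, that no $y_i$ can be omitted, and that $r>c$. Let $H$ be the free product of $B$ and the absolutely free $\Ga$-group on $z_1,\dots,z_r$. Let $\varphi:H\to K$ fix $B$ and send $z_i$ to $y_i$. Let $\delta_i$ be the endomorphism of the $\Ga$-group $H$ that kills $z_i$ and fixes $B$ and the other $z_j$. The $\delta_i$ are commuting idempotents.

Some law of all proper sections of $K$ has a value $u_0\in H$ with $\varphi(u_0)\ne1$. If $\delta$ is a non-empty product of the $\delta_i$, then $\varphi\delta(H)\ne K$, so $\varphi\delta(u_0)=1$. Define $u_i=u_{i-1}\delta_i(u_{i-1})^{-1}$ for $i=1,\dots,r$. Then $\varphi(u_r)=\varphi(u_0)\ne1$, and $\delta_i(u_r)=1$ for all $i$.

In particular, $u_r$ lies in the kernel $T$ of $\delta_1\cdots\delta_r$. As a group, $T$ is generated by the elements $b\ga(z_i)b^{-1}$ with $b\in B$, $\ga\in\Ga$. Let $T=T_1\ge T_2\ge\cdots$ be its lower central series. For $s<r$, each commutator of weight $s$ in these generators is fixed by some $\delta_i$. Hence $\prod_i(1-\delta_i)$ annihilates the abelian group $T_s/T_{s+1}$. If $u_r\in T_s$, then this operator also fixes the coset of $u_r$, so $u_r\in T_{s+1}$. Thus $u_r\in T_r$. But $\varphi(T)\le F(K)$ has class at most $c<r$, which gives the contradiction $\varphi(u_r)=1$.
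\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
An identity that fails in a member of $\U$ fails in a finite $\Ga$-subgroup, and a section of least order in which it fails is critical. Generators of a section can be lifted. So it suffices to bound the number of generators of a critical $K\in\U$.

Let $Z$ be the monolith of $K$. If $Z$ is non-abelian, then $C_K(Z)=1$ and $|K|\le D!$. Otherwise $Z$ is an elementary abelian $p$-group, and $F(K)=O_p(K)$. By Lemma~\ref{witness}, $K$ is a quotient of a finite $L\in\U$ with a $p$-witness. Lemmas~\ref{nonabelian} and~\ref{invariant}(c), applied to $X/\Phi(X)$, yield the following observation.
\begin{itemize}
\item[$(*)$] If $X$ is a quotient of $L$ and $|F(X):\Phi(X)|$ is bounded, then $|X:\Phi(X)|$ is bounded, and hence so is the number of generators of $X$.
\end{itemize}

\emph{Case 1: $p=\ell$.} Put $X=L/O_\ell(L)$. Every prime divisor of $|F(X)|$ divides $|G|$ and differs from $\ell$. By Lemma~\ref{coprime} and $(*)$, the number of generators of $X$ is bounded. Since $K/F(K)$ is a quotient of $X$, we have $K=BF(K)$ for a $\Ga$-subgroup $B$ with boundedly many generators. Now apply Lemma~\ref{higman} with $Y=F(K)$.

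\emph{Case 2: $p\ne\ell$.} Put $X=K/\Phi(K)$ and $N=F(K)/\Phi(K)$. By Lemma~\ref{invariant}(a), $N$ has a $\Ga$-invariant complement $B/\Phi(K)$ and is a product of minimal normal $\Ga$-subgroups of $X$. Let $Y$ be the preimage of their union. By Lemma~\ref{higman}, the product $N_0$ of at most $c$ of them satisfies $X=(B/\Phi(K))N_0$. Hence $N=N_0$ has order at most $D^c$, and $(*)$ applies to $K$.
\end{proof}

\subsection{Groups with an operator group of any other order}

In the negative direction we use the familiar scheme of \cite{Volkov} and \cite[Section~2.1]{ADV}: for each $k$ we exhibit a structure outside a given variety that satisfies all its identities in $k$ variables. Bryant's pointed group \cite{Bryant} is the prototype of our examples. The additional task here is to work with a prescribed, otherwise arbitrary, group of operators.

Let $\Ga$ be a finite group and $R$ a non-trivial cyclic $p$-group on which $\Ga$ acts trivially. Suppose that we are given a finite $\Ga$-group $C$, a surjective homomorphism $\rho:C\to R$, and a $\Ga$-subgroup $Z\le\ker\rho$ that is central in $C$ and has exponent $p$. We write $Z$ additively. Call a $\Ga$-word $w(x_1,\dots,x_k)$ \emph{flat} if there is a map $\bar w:R^k\to Z$ such that
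\[
w(a_1,\dots,a_k)=\bar w(\rho(a_1),\dots,\rho(a_k))\quad\text{for all }a_1,\dots,a_k\in C.
\]
A flat word is a \emph{conjunction} if $\bar w(r_1,\dots,r_k)\ne0$ precisely when all $r_i\ne1$.

We associate with these data the finite $\Ga$-group
\[
E=\{(a,b)\in C\times C\mid\rho(a)=\rho(b)\}\,/\,\{(z,z)\mid z\in Z\}
\]
and a sequence of $\Ga$-groups $T_n=L_n/Z_n$. Here $L_n$ consists of all maps $a:\{0,1\}^n\to C$ for which there are $r_0,\dots,r_n\in R$ with $\rho(a(e))=r_0r_1^{e_1}\cdots r_n^{e_n}$ for all $e$. The operations are pointwise. The central $\Ga$-subgroup $Z_n$ consists of the maps $a:\{0,1\}^n\to Z$ with $\sum_e(-1)^{e_1+\dots+e_n}a(e)=0$.

\begin{Lemma}\label{cube}\leavevmode
\begin{enumerate}
\item[(a)] The laws of $E$ are exactly the flat words.
\item[(b)] For each $k$ there is $n$ such that all identities of $E$ in $k$ variables hold in $T_n$. The same is true of the groups $E\rtimes\Ga$ and $T_n\rtimes\Ga$, equipped with the elements of $\Ga$ as constants and with the natural retraction $\eps$ onto $\Ga$.
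\item[(c)] If $w(x_1,\dots,x_n)$ is a conjunction and $|R|$ does not divide $m$, then $w(x_1^m,\dots,x_n^m)$ is not a law of $T_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Claim (a) restates the definition of $E$.

(b) Let $w$ be a flat word in $k$ variables. A value of $w$ in $L_n$ is a map of the form $e\mapsto\bar w(s_0s_1^{e_1}\cdots s_n^{e_n})$ with $s_i\in R^k$. Extend $\bar w$ linearly to the group algebra $\F_p[R^k]$. The alternating sum of the above map is then $\bar w\bigl(s_0(1-s_1)\cdots(1-s_n)\bigr)$. As $R^k$ is a $p$-group, the augmentation ideal of $\F_p[R^k]$ is nilpotent. So the sum vanishes once $n$ is large enough in terms of $k$, and $w$ is a law of $T_n$.

Now let $t$ be a term in $k$ variables involving the constants and $\eps$. For each $g=(g_1,\dots,g_k)\in\Ga^k$ there is a $\Ga$-word $t_g$ such that
\[
t(a_1g_1,\dots,a_kg_k)=t_g(a_1,\dots,a_k)\,t(g)
\]
in $X\rtimes\Ga$, for every $\Ga$-group $X$ and all $a_i\in X$. Thus $t=1$ holds in $X\rtimes\Ga$ if and only if it holds in $\Ga$ and all $t_g$ are laws of $X$. This reduces the second assertion to the first.

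(c) Choose $g\in C$ such that $\rho(g)$ generates $R$, and put $a_i(e)=g^{e_i}$. The map $w(a_1^m,\dots,a_n^m)$ is non-zero exactly at $e=(1,\dots,1)$, so it does not belong to $Z_n$.
\end{proof}

It remains to produce conjunctions. This is where two different primes are needed.

\begin{Prop}\label{gadget}
Let the order of the finite group $\Ga$ be divisible by distinct primes $p$ and $q$, with $p$ odd, and let $R$ be any non-trivial cyclic $p$-group. Then $C$, $\rho$ and $Z$ can be chosen so that there is a conjunction $w_n(x_1,\dots,x_n)$ for every $n\ge1$.
\end{Prop}

\begin{proof}
1. \emph{The prime $q$.} Take a finite field $\F$ of characteristic $q$ with $R\le\F^\times$. Let $A$ consist of the pairs $(r,b)$, where $r\in R$ and $b\in\F\Ga$ has coefficient sum $1-r$. This is a $\Ga$-group under
\[
(r,b)(r',b')=(rr',b+rb'),\qquad\ga(r,b)=(r,\ga b).
\]
Fix an ordering of $\Ga$ and define
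\[
v_1=\prod_{\ga\in\Ga}\ga(x_1)x_1^{-1},\qquad v_n=[x_n,v_{n-1}].
\]
For $x=(r,b)$ we have $\ga(x)x^{-1}=(1,\ga b-b)$ and $[x,(1,s)]=(1,(r-1)s)$. Put $\Sigma=\sum_{\ga\in\Ga}\ga$. Since $\Sigma b=(1-r)\Sigma$ and $|\Ga|b=0$, the value of $v_n$ at $x_i=(r_i,b_i)$ is
\begin{equation}\label{vn}
\bigl(1,\,-(r_1-1)\cdots(r_n-1)\Sigma\bigr).
\end{equation}
This element is fixed by $\Ga$, and it is non-trivial precisely when all $r_i\ne1$.

\smallskip
2. \emph{The prime $p$.} We use elementary group cohomology \cite{Brown}, with homogeneous cochains: a $k$-cochain is a $\Ga$-equivariant map on $\Ga^{k+1}$. Let $I$ be the augmentation ideal of $\F_p\Ga$. The sequence $0\to I\to\F_p\Ga\to\F_p\to0$ and its tensor product with $I$ have free middle terms. Since $p$ divides $|\Ga|$, they give
\[
H^2(\Ga,I\otimes I)\cong H^1(\Ga,I)\cong\F_p.
\]
Hence some composition factor of $I\otimes I$ has non-zero second cohomology. Let $Z$ be any simple $\F_p\Ga$-module with $H^2(\Ga,Z)\ne0$. Take a normalized cocycle $\xi:\Ga^3\to Z$ that is not a coboundary, and extend it trilinearly.

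For $s,t\in I$, the cocycle identity shows that $\beta(s,t)=\xi(g,s,t)$ does not depend on $g\in\Ga$. So $\beta:I\times I\to Z$ is an equivariant bilinear map. With $s=g_1-g_0$ and $t=g_2-g_1$, normalization gives $\beta(s,t)=\xi(g_0,g_1,g_2)$. Put
\[
\zeta(g_0,g_1,g_2)=\beta(s,t)-\beta(t,s),\qquad\eta(g_0,g_1)=\beta(s,s).
\]
The coboundary of $\eta$ is $\beta(t,t)-\beta(s+t,s+t)+\beta(s,s)=\zeta-2\xi$. As $p$ is odd, $\zeta$ is a cocycle that is not a coboundary.

We claim that there are integers $m_g$, $g\in\Ga^3$, such that the expression
\[
\Lambda(\kappa)=\sum_{g\in\Ga^3}m_g\kappa(g)
\]
vanishes for all coboundaries $\kappa$ but not for $\kappa=\zeta$. The coboundaries form a subspace of $Z^{\Ga^3}$ over the field $\Delta=\End_\Ga Z$. So some $\Delta$-linear map $Z^{\Ga^3}\to Z$ kills them and does not kill $\zeta$. By the density theorem, this map has the form $\kappa\mapsto\sum_ga_g\kappa(g)$ with $a_g\in\F_p\Ga$. On cochains it can be rewritten with integer coefficients, because $\ga\kappa(g)=\kappa(\ga g)$. This proves the claim.

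\smallskip
3. \emph{The group $C$.} Let $U=\F_p[A]\otimes I$. The group $A$ acts by left multiplication on the first factor, and $\Ga$ acts on both factors. Extend $\beta$ to $U\times U$ by letting $\beta([a]\otimes s,[a']\otimes t)$ be $\beta(s,t)$ if $a=a'$ and $0$ otherwise. Let $P$ be the set $U\times Z$ with the multiplication
\[
(u,z)(u',z')=(u+u',\,z+z'+\beta(u,u')).
\]
This is a group in which $Z$ is central. The commutator of the two elements on the left is $\langle u,u'\rangle=\beta(u,u')-\beta(u',u)$. Letting $A$ act trivially on $Z$, we form $C=P\rtimes A$. Then $Z$ is central in $C$. Let $\rho$ be the composite $C\to A\to R$.

The group $\Ga$ acts on $C$ componentwise by automorphisms $x\mapsto{}^\ga x$. We make $C$ a $\Ga$-group by the twisted rule
\[
\ga(x)=c_\ga\,{}^\ga x\,c_\ga^{-1},\qquad c_\ga=([1]\otimes(\ga-1),\,0)\in P.
\]
This is an action because $c_\ga\,{}^\ga c_\delta\in c_{\ga\delta}Z$. It induces the original actions on $Z$, on $P/Z=U$ and on $C/P=A$.

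\smallskip
4. \emph{The conjunctions.} Consider the $\Ga$-word
\[
u(y)=\prod_{g=(g_0,g_1,g_2)\in\Ga^3}\bigl[g_0(y)^{-1}g_1(y),\ g_1(y)^{-1}g_2(y)\bigr]^{m_g}.
\]
We evaluate it at $y=ay'$, where $a\in A$ is fixed by the action of $\Ga$ on $A$, and $y'\in P$. Let $t\in U$ be the image of $y'$, and put $\alpha=[a^{-1}]-[1]$. For $\ga\in\Ga$, the element $a^{-1}\ga(y)=(a^{-1}c_\ga a)c_\ga^{-1}\ga(y')$ lies in $P$ and has image $\alpha\otimes(\ga-1)+\ga t$ in $U$. Thus $g_0(y)^{-1}g_1(y)$ lies in $P$ and has image
\[
\mu(g_0,g_1)=\alpha\otimes(g_1-g_0)+(g_1t-g_0t).
\]
It follows that $u(y)=\Lambda(\kappa)$, where $\kappa(g_0,g_1,g_2)=\langle\mu(g_0,g_1),\mu(g_1,g_2)\rangle$ is the cup square of the $1$-cocycle $\mu$. The second summand of $\mu$ is a coboundary. Up to a coboundary, $\kappa$ is therefore the cup square of the first summand, which is $2\zeta$ if $a\ne1$ and $0$ if $a=1$. Hence
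\begin{equation}\label{uy}
u(y)=\begin{cases}2\Lambda(\zeta)&\text{if }a\ne1,\\0&\text{if }a=1.\end{cases}
\end{equation}
By \eqref{vn} and \eqref{uy}, the word $w_n=u(v_n)$ is a conjunction.
\end{proof}

\section{Applications}\label{appl}

\subsection{Groups with operators}

\begin{Thm}\label{operators}
Let $\Ga$ be a finite monoid.
\begin{enumerate}
\item If $\Ga$ is a group of prime power order, then every finite $\Ga$-group is finitely based and generates a variety with finitely many subvarieties.
\item In all other cases there is a nonfinitely based finite $\Ga$-group.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) A finite $\Ga$-group with underlying group $G$ lies in $\U(G,\Ga)$. Apply Lemma~\ref{testable}, whose hypotheses hold by Lemma~\ref{ambient} and Theorem~\ref{bound}.

(2) First let $\Ga$ be a group whose order is not a prime power. Take the data provided by Proposition~\ref{gadget}. By Lemma~\ref{cube}, any finite set of identities of $E$ holds in some $T_n$, while the law $w_n$ of $E$ fails in $T_n$. So $E$ is nonfinitely based.

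Now suppose that $\Ga$ is not a group. Its non-units form a non-empty ideal. Hence any group with an idempotent endomorphism $\eps$ is term equivalent to a $\Ga$-group: let the units act identically and the non-units act as $\eps$. It therefore suffices to find one nonfinitely based finite group with an idempotent endomorphism.

Apply Proposition~\ref{gadget} to a cyclic group $\Ga_0=\langle\ga\rangle$ of order~$6$, with $p=3$, $q=2$ and with the trivial module $Z=\F_3$; note that $H^2(\Ga_0,\F_3)\ne0$. For an endomorphism $\theta$ of $\Ga_0$, let $w^\theta$ denote the result of applying $\theta$ to all operators in a word $w$. We claim that every $w_n^\theta$ is flat.

The value of $v_n^\theta$ in $A$ at $x_i=(r_i,b_i)$ is
\[
a=\Bigl(1,\ (r_2-1)\cdots(r_n-1)\sum_{g\in\Ga_0}\theta(g)b_1\Bigr),
\]
and it is fixed by $\theta(\Ga_0)$. The computation in Step~4 applies to this subgroup of operators. Since $Z$ is a trivial module, composition with $\theta$ takes coboundaries of $\theta(\Ga_0)$ to coboundaries of $\Ga_0$. So the value of $w_n^\theta$ in $C$ is $2\Lambda(\zeta\circ\theta)$ if $a\ne1$ and $0$ if $a=1$. There are three possibilities. If $\theta$ is bijective, then $a$ is given by \eqref{vn} and depends only on the $r_i$. If $|\ker\theta|$ is even, then always $a=1$. If $|\ker\theta|=3$, then $\theta(\Ga_0)$ has order~$2$, so $H^2(\theta(\Ga_0),\F_3)=0$ and $\Lambda(\zeta\circ\theta)=0$. The claim follows.

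Let $t_n(x_0,\dots,x_n)$ be obtained from $w_n$ by replacing each $\ga^j(x_i)$ with
\[
\eps(x_0)^j\,x_i\eps(x_i)^{-1}\,\eps(x_0)^{-j}.
\]
In $E\rtimes\Ga_0$, every value of $t_n$ is a value of some $w_n^\theta$ in $E$, and is thus trivial. In $T_n\rtimes\Ga_0$, the identity $t_n=1$ fails, as we see by taking $x_0=\ga$ and using Lemma~\ref{cube}(c). By Lemma~\ref{cube}(b), the group $E\rtimes\Ga_0$ with the retraction $\eps$ is nonfinitely based.
\end{proof}

For a single automorphism of order $m$, Theorem~\ref{operators} thus guarantees a finite basis whenever $m$ is a prime power, and shows that there is no such guarantee for $m=6$. It does not say which individual groups are finitely based in the latter case.

\begin{Problem}
Is it decidable whether a finite group with an automorphism is finitely based?
\end{Problem}

\subsection{Groups with constants}

\begin{Thm}\label{constants}
A finite group with distinguished elements is finitely based whenever these elements generate a subgroup of prime power order. Every finite group $\Ga$ of any other order is a subgroup of a finite group that is nonfinitely based with the elements of $\Ga$ as constants.
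\end{Thm}

\begin{proof}
Let the distinguished elements of $G$ generate an $\ell$-group $\Ga$. Up to term equivalence, all elements of $\Ga$ are named. Consider the variety of all groups $K\in\var G$ with constants $\iota(\ga)$, $\ga\in\Ga$, such that $\iota:\Ga\to K$ is a homomorphism. It is finitely based and locally finite. By Lemma~\ref{testable}, it suffices to show that it is $d$-testable, with $d$ as in Theorem~\ref{bound}.

Suppose that $w=1$ fails in $K$. If $w(1,\dots,1)\ne1$, it fails in every substructure. Otherwise, make $K$ a $\Ga$-group by conjugation with the constants. Moving all constants to the right, we see that $w$ agrees on $K$ with a $\Ga$-word. By Theorem~\ref{bound}, this word has a non-trivial value in a $d$-generated $\Ga$-subgroup. That subgroup lies in a $d$-generated substructure of $K$.

For the second assertion, apply Proposition~\ref{gadget} with $|R|>m=|\Ga|$, and write the operators in $w_n$ as conjugations by constants. All $m$-th powers in $E\rtimes\Ga$ lie in $E$, so $w_n(x_1^m,\dots,x_n^m)=1$ holds in $E\rtimes\Ga$. By Lemma~\ref{cube}(c), it fails in $T_n\rtimes\Ga$. Lemma~\ref{cube}(b) completes the proof.
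\end{proof}

In particular, an integer is the order of the constant in some nonfinitely based finite pointed group if and only if it has at least two prime divisors.

\subsection{Matrix groups with transposition}

An \emph{involution} is a unary operation satisfying $(xy)^*=y^*x^*$ and $(x^*)^*=x$.

\begin{Thm}\label{involution}
Every finite group with an involution $\langle G,\cdot,{}^*\rangle$ is finitely based and generates a variety with finitely many subvarieties.
\end{Thm}

\begin{proof}
The map $x\mapsto(x^*)^{-1}$ is an automorphism whose square is the identity. So $\langle G,\cdot,{}^*\rangle$ is term equivalent to a $\Ga$-group with $|\Ga|=2$, and Theorem~\ref{operators} applies.
\end{proof}

\begin{Cor}
Let $\Kc$ be a finite field, and let ${}^*$ be the usual transposition, the symplectic transposition or the reflection in the secondary diagonal. If a subgroup $G$ of $\GL_n(\Kc)$ is closed under ${}^*$, then $\langle G,\cdot,{}^*\rangle$ is finitely based.
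\end{Cor}

Thus the singular matrices are indispensable for the absence of a finite basis in the theorems of \cite{ADV} on finite fields. That paper also considers the operations $A\mapsto A^{\sigma T}$, which combine transposition with an automorphism $\sigma$ of the field. For groups, the order of $\sigma$ turns out to be decisive.

\begin{Thm}
Let $\sigma$ be an automorphism of a finite field $\Kc$. The structures $\langle G,\cdot,{}^{\sigma T}\rangle$ are finitely based for all $n$ and all subgroups $G\le\GL_n(\Kc)$ closed under ${}^{\sigma T}$ if and only if the order of $\sigma$ is a power of~$2$.
\end{Thm}

\begin{proof}
The map $\theta(A)=(A^{\sigma T})^{-1}$ is an automorphism of $\GL_n(\Kc)$, and $\theta^2(A)=A^{\sigma^2}$. So $\theta^m$ is the identity, where $m$ is twice the order of $\sigma^2$. If the order of $\sigma$ is a power of $2$, then so is $m$, and Theorem~\ref{operators}(1) applies.

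Otherwise $m$ is not a prime power. Let $\Ga$ be cyclic of order $m$, and let $E$ be a nonfinitely based finite $\Ga$-group. Represent $E\rtimes\Ga$ faithfully by permutation matrices; these are fixed by $\theta$. Let $\Pi$ represent a generator of $\Ga$. Since $(\Pi^2)^{m/2}=1$, the matrix form of Hilbert's Theorem~90 gives an invertible $B$ with $\Pi^2=B\,\theta^2(B)^{-1}$. The matrix $H=B^{-1}\Pi\,\theta(B)$ satisfies $H\theta(H)=1$, that is, $H=H^{\sigma T}$. So $H$ is an invertible symmetric or Hermitian matrix over the fixed field of $\sigma^2$.

The form with matrix $H\oplus H\oplus(1)$ has an orthonormal basis: this is automatic in the Hermitian case, and in the symmetric case the form is non-alternating and has square determinant. Write $H\oplus H\oplus(1)=SS^{\sigma T}$. Replace each matrix $M$ of the representation by $M\oplus M\oplus(1)$, and replace $B$ by $(B\oplus B\oplus(1))S$. Now $B^{-1}\Pi\,\theta(B)=1$, and therefore
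\[
\theta(B^{-1}gB)=B^{-1}\Pi g\Pi^{-1}B\qquad(g\in E).
\]
Thus $G=B^{-1}EB$ is closed under $\theta$ and is isomorphic to $E$ as a $\Ga$-group. By term equivalence, $\langle G,\cdot,{}^{\sigma T}\rangle$ is nonfinitely based.
\end{proof}

\begin{Problem}
Find an explicit identity basis for $\langle\GL_n(\Kc),\cdot,{}^T\rangle$, where $\Kc$ is finite.
\end{Problem}

\subsection{Matrix rings with transposition}

In characteristic~$0$, associative algebras with involution are finitely based by a theorem of Sviridova \cite{Sviridova}. For finite rings, a routine adaptation of the method of Kruse and L'vov suffices. We include it to complete the picture.

\begin{Prop}
Every finite associative ring $R$ with an additive involution is finitely based.
\end{Prop}

\begin{proof}
By \cite{Kruse,Lvov}, the variety of the plain ring $R$ is finitely based, its finite simple rings have order at most some $m$, and its finite nilpotent rings satisfy $x_1\cdots x_c=0$ for some $c$. The rings with involution whose underlying rings lie in this variety form a finitely based, locally finite variety. We check that it is $(c+2cm^2)$-testable and then apply Lemma~\ref{testable}.

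Let $w=0$ fail in a finite member $K$ but hold in all its proper substructures. Let $J$ be the radical of $K$. Then $K/J$ is a direct sum of minimal ${}^*$-invariant ideals $S_i$, each of order at most $m^2$. Let $Y_i$ contain one preimage of each non-zero element of $S_i$. Choose an irredundant generating set $\{y_1,\dots,y_r\}$ of $K$ inside $J\cup\bigcup_iY_i$.

Substituting terms into $w$, we obtain a ${}^*$-polynomial that is non-zero at $(y_1,\dots,y_r)$ but vanishes when any non-empty set of these arguments is replaced by~$0$. By inclusion and exclusion, some non-zero product of elements $y_j$, $y_j^*$ involves every index $j$. As $J^c=0$, fewer than $c$ of the $y_j$ lie in $J$. Suppose that the others come from $s$ different sets $Y_i$. Two adjacent factors have their product in $J$ unless they come from the same $Y_i$. So there are at least $s-1$ adjacent pairs with product in $J$, and at least half of them can be chosen disjoint. Hence $s\le2c$ and $r\le c+2cm^2$.
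\end{proof}

Together with \cite{ADV}, our results show that all three classical statements recalled at the beginning survive the addition of transposition. Over a finite field, the matrix ring and the general linear group remain finitely based, and the matrix semigroup remains nonfinitely based.

\end{document}
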